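\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Cubature formulas for Greeks by forward differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Teichmann's theorem on cubature formulas for
Greeks. It consists of a triangular change of basis and Taylor's formula, and
uses neither Malliavin calculus nor the theorems of Tchakaloff and Chow. The
paths are explicit and are taken from one list that serves for all directions.
The weights are linear in the direction, and the bound on the number of paths
is halved. Two examples are worked out.
\end{abstract}
\subjclass[2020]{65C30, 60H10, 65D32}
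\keywords{Cubature on Wiener space, Greeks, iterated integrals, finite differences}
\maketitle

\section{Introduction}

Cubature on Wiener space, introduced by Terry Lyons and Nicolas Victoir
\cite{LV}, replaces Brownian motion by finitely many weighted paths. Let
$V_0,\dots,V_d$ be $C^\infty$-bounded vector fields on $\mathbb{R}^N$, let $B$
be a $d$-dimensional Brownian motion, and consider
\[
dY_t^y=V_0(Y_t^y)\,dt+\sum_{i=1}^dV_i(Y_t^y)\circ dB_t^i,\qquad Y_0^y=y.
\]
The method approximates $P_tf(y):=E(f(Y_t^y))$ by solving the ordinary
differential equations in which $(t,B_t)$ is replaced by a path $\omega$ in
$\mathbb{R}^{d+1}$. We write $Y_t^y(\omega)$ for their solutions.

Josef Teichmann \cite[Theorems 7 and 8]{T} proved the corresponding result for
the Greeks, that is, for derivatives of $P_tf$ in $y$. Let $v_t$ be a
combination of Lie brackets of the $V_i$ at $y$, in which a bracket of degree
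$k$ carries the factor $t^{k/2}$. Then there are real weights $\mu_j$ and
paths $\omega_j$ with
\begin{equation}\label{goal}
\frac{d}{d\epsilon}\Big|_{\epsilon=0}E(f(Y_t^{y+\epsilon v_t}))
=\sum_{j=1}^r\mu_jf(Y_t^y(\omega_j))+\mathcal{O}(t^{\frac{m+1}{2}}).
\end{equation}
The order $m$ is arbitrary, the weights and paths do not depend on the vector
fields, and the error involves $m+1$ derivatives of $f$. H\"ormander's
condition is not assumed.

The only earlier proof known to us is the original one. It inverts the
Malliavin covariance matrix of a diffusion on a free nilpotent group, using
Norris's lemma, and constructs a universal weight as a Skorohod integral. It
transfers this weight to $\mathbb{R}^N$ by stochastic Taylor expansions,
applies Tchakaloff's theorem to its positive and negative parts, and turns the
resulting points into paths by Chow's theorem.

The weights in (\ref{goal}), however, may have either sign. Finding them is
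therefore a linear problem, and no representing measure is needed. We proceed
as follows.

\begin{itemize}
\item We consider the paths which make a few forward steps along the
coordinate axes. Their truncated series of iterated integrals form a basis of
the free nilpotent algebra, so every system of moment equations has a solution
on these paths (Section \ref{staircase}).

\item We expand both sides of (\ref{goal}) in powers of $\sqrt t$. On the left
it suffices to differentiate the Taylor formula of the semigroup
(Section \ref{expansion}).

\item We apply these expansions to the Taylor polynomial of $f$ at $y$, and
estimate the remainder of $f$ directly. This gives Theorem \ref{main}, with the
stated dependence on $f$ (Section \ref{greeks}).
\end{itemize}

\begin{remark}
The tools are classical, and our contribution is to see that they suffice. The
change of basis is the expansion of a free group in powers of its augmentation
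ideal, due to Magnus \cite{M} and Fox \cite{F}; for one generator it is Newton's
forward difference formula. It is well known that iterated integrals of
piecewise linear paths span each tensor power. See \cite[Section 3]{DR}, which
follows an idea of \cite{CF}, and \cite{LP} for paths with a given number of
segments. Signed combinations of composed flows are compared with the Taylor
formula of $P_t$ in the extrapolation schemes of \cite{OTV}, which build on work
of Fujiwara. Subtracting a Taylor polynomial is the usual device of Peano and
of Bramble and Hilbert for quadrature errors.
\end{remark}

\begin{remark}
The universal weight of \cite[Theorem 6]{T} is of interest in its own right.
We bypass it and do not reprove that theorem.
\end{remark}

\section{Cubature on staircase paths\label{staircase}}

We fix $m\geq1$, $T>0$ and $y\in\mathbb{R}^N$. All order estimates are uniform
in $0<t\leq T$. Our notation is close to that of \cite{T}.

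\begin{enumerate}
\item A word $I=(i_1,\dots,i_k)$ in the letters $0,\dots,d$ has length $|I|=k$.
Its degree $\deg(I)$ is the sum of the degrees of its letters, where
$\deg(0)=2$ and $\deg(i)=1$ for $i\geq1$. The set of words of degree at most
$m$, including the empty word, is $\mathcal{A}_m$.

\item The algebra $\mathbb{A}=\mathbb{A}^m_{d,1}$ consists of the real
polynomials in non-commuting variables $e_0,\dots,e_d$, modulo the monomials
$e_I:=e_{i_1}\cdots e_{i_k}$ with $\deg(I)>m$. It has the basis
$(e_I)_{I\in\mathcal{A}_m}$ and the automorphisms
$\Delta_h(e_I)=h^{\deg(I)}e_I$, $h>0$. We put
$\ell:=e_0+\frac12\sum_{i=1}^de_i^2$.

\item Vector fields act on functions by $Vf=df\cdot V$. We put
$V_I:=V_{i_1}\cdots V_{i_k}$ and $L:=V_0+\frac12\sum_{i=1}^dV_i^2$. A linear map
$\Gamma$ from $\mathbb{A}$ to differential operators is defined by
$\Gamma(e_I)=V_I$ for $I\in\mathcal{A}_m$.

\item Brackets are commutators, $[a,b]=ab-ba$, both in $\mathbb{A}$ and for
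vector fields. We write $e_{[I]}:=[e_{i_1},[e_{i_2},[\dots,e_{i_k}]\cdots]]$,
and likewise $V_{[I]}$. We fix real numbers $w_I$ and set
\begin{equation}\label{direction}
w:=\sum_{1\leq\deg(I)\leq m}w_Ie_{[I]},\qquad
v_t:=\sum_{1\leq\deg(I)\leq m}t^{\frac{\deg(I)}{2}}w_IV_{[I]}(y).
\end{equation}

\item For an $H^1$-path $\omega:[0,t]\to\mathbb{R}^{d+1}$, the curve
$Y^y(\omega)$ solves $dY=\sum_{i=0}^dV_i(Y)\,d\omega^i$, $Y_0=y$. The
\emph{signature} of $\omega$ is
\[
S(\omega):=\sum_{I\in\mathcal{A}_m}e_I\int_{0<t_1<\dots<t_k<t}
d\omega^{i_1}(t_1)\cdots d\omega^{i_k}(t_k).
\]
It is the endpoint of the solution of $dZ=\sum_{i=0}^dZe_i\,d\omega^i$, $Z_0=1$.
We say that $\omega$ has \emph{size at most $K$} if
$\int_0^t|d\omega^i|\leq Kt^{\deg(i)/2}$ for all $i$.

\item A smooth map is \emph{$C^\infty$-bounded} if its derivatives of every
positive order are bounded. We denote by $\mathcal{P}$ the space of smooth
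functions which, together with each derivative, grow at most polynomially. It
contains the polynomials and the $C^\infty$-bounded functions, and is preserved
by each $V_i$.
\end{enumerate}

From stochastic analysis we need It\^o's formula and the usual regularity in the
initial value.

\begin{lemma}\label{regularity}
Let $U\subset\mathbb{R}^N$ be a ball and $2\leq p<\infty$. For $x,x'\in U$ and
$t\leq T$,
\begin{equation}\label{moments}
\|Y_t^x-x\|_{L^p}\leq C\sqrt t,\qquad
\|Y_t^x-Y_t^{x'}\|_{L^2}\leq C|x-x'|.
\end{equation}
For $f\in\mathcal{P}$, the function $P_tf$ is smooth, and each of its space
derivatives is bounded on $[0,T]\times U$.
\end{lemma}

These are textbook facts when the It\^o drift $V_0+\frac12\sum_idV_i\cdot V_i$
is $C^\infty$-bounded as well, for instance when the fields are all bounded or
all affine (see \cite[Chapter V]{IW} and \cite[Chapter 4]{K}). In \cite{T} such
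regularity is taken for granted for all $C^\infty$-bounded fields. We verify it
in that generality in the appendix, so that no hypothesis has to be added.

For $I=(i_1,\dots,i_k)\in\mathcal{A}_m$, the \emph{staircase path}
$\gamma_I^t:[0,t]\to\mathbb{R}^{d+1}$ starts at $0$ and consists of $k$ linear
pieces of equal duration. The $n$th piece increases the coordinate $i_n$ by
$t^{\deg(i_n)/2}$ and leaves the others fixed. The path $\gamma^t_\emptyset$ is
constant. Thus $Y_t^y(\gamma_I^t)$ is reached from $y$ by following
$V_{i_1},\dots,V_{i_k}$ in this order, the field $V_0$ for time $t$ and the others
for time $\sqrt t$. These paths have size at most $m$. Solving the equation for
$Z$ piece by piece gives
\begin{equation}\label{signature}
S(\gamma_I^t)=\Delta_{\sqrt t}(g_I),\qquad\text{where }
g_i:=\exp(e_i),\quad g_I:=g_{i_1}\cdots g_{i_k}.
\end{equation}

\begin{proposition}\label{basis}
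The elements $g_I$, $I\in\mathcal{A}_m$, form a basis of $\mathbb{A}$.
\end{proposition}

\begin{proof}
For $I\in\mathcal{A}_m$ we have
\[
(g_{i_1}-1)\cdots(g_{i_k}-1)=e_I+\text{terms of higher degree},
\]
so these products form a basis by triangularity. Multiplied out, each is a
combination of elements $g_J$, where $J$ arises from $I$ by deleting letters
and hence lies in $\mathcal{A}_m$. So the $g_J$ span $\mathbb{A}$, and their
number is $\dim\mathbb{A}$.
\end{proof}

\section{Expansion of the Greeks\label{expansion}}

The left side of (\ref{goal}) is $dP_tf(y)\cdot v_t$. We expand it first, and
then recall the familiar expansion of the terms on the right.

\begin{proposition}\label{left}
For each $f\in\mathcal{P}$,
\[
dP_tf(y)\cdot v_t=\Gamma\big(\Delta_{\sqrt t}(w)\exp(t\ell)\big)f(y)
+\mathcal{O}(t^{\frac{m+1}{2}}).
\]
\end{proposition}

\begin{proof}
It\^o's formula gives $P_tf=f+\int_0^tP_sLf\,ds$ on $\mathcal{P}$, and by
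iteration
\[
P_tf=\sum_{n=0}^m\frac{t^n}{n!}L^nf+\int_0^t\frac{(t-s)^m}{m!}P_sL^{m+1}f\,ds.
\]
By Lemma \ref{regularity} we may differentiate under the integral, and obtain
\[
dP_tf(y)\cdot v_t=\sum_{1\leq\deg(I)\leq m}\ \sum_{n=0}^m
\frac{t^{\frac{\deg(I)+2n}{2}}}{n!}\,w_I\,V_{[I]}L^nf(y)+\mathcal{O}(t^{m+1}).
\]
If $\deg(I)+2n\leq m$, then $V_{[I]}L^n=\Gamma(e_{[I]}\ell^n)$. Otherwise
$e_{[I]}\ell^n=0$, and the corresponding summand is
$\mathcal{O}(t^{\frac{m+1}{2}})$.
\end{proof}

\begin{proposition}\label{right}
Fix $K$ and $f\in\mathcal{P}$. Uniformly over the paths $\omega$ on $[0,t]$ of
size at most $K$, we have $\sup_{s\leq t}|Y_s^y(\omega)-y|=\mathcal{O}(\sqrt t)$
and
\[
f(Y_t^y(\omega))=\Gamma(S(\omega))f(y)+\mathcal{O}(t^{\frac{m+1}{2}}).
\]
\end{proposition}

\begin{proof}
The fields are Lipschitz and $\omega$ has length $\mathcal{O}(\sqrt t)$, so the
first claim follows from Gronwall's inequality. In particular $Y^y(\omega)$ stays
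in a fixed ball. Applying the chain rule $m+1$ times gives
\begin{align*}
f(Y_t^y(\omega))={}&\sum_{|I|\leq m}V_If(y)\int
d\omega^{i_1}(t_1)\cdots d\omega^{i_k}(t_k)\\
&+\sum_{|I|=m+1}\int V_If(Y_{t_1}^y(\omega))\,
d\omega^{i_1}(t_1)\cdots d\omega^{i_k}(t_k),
\end{align*}
where $k=|I|$ and the integrals are over $0<t_1<\dots<t_k<t$. The term with
index $I$ is $\mathcal{O}(t^{\deg(I)/2})$. The terms with $\deg(I)\leq m$ all
occur in the first sum, and add up to $\Gamma(S(\omega))f(y)$.
\end{proof}

\section{Explicit cubature formulas for Greeks\label{greeks}}

The two expansions agree when the moment equation of \cite[Definition 2]{T}
holds.

\begin{definition}
Weights $\mu_1,\dots,\mu_r\neq0$ and $H^1$-paths
$\omega_1,\dots,\omega_r:[0,t]\to\mathbb{R}^{d+1}$ form a \emph{cubature formula
for the direction $w$ at time $t$} if
\begin{equation}\label{cubature}
\sum_{j=1}^r\mu_jS(\omega_j)=\Delta_{\sqrt t}(w)\exp(t\ell).
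\end{equation}
The formula has \emph{size at most $K$} if $\sum_j|\mu_j|\leq K$ and every
$\omega_j$ has size at most $K$.
\end{definition}

The size records how a formula may vary as $t\downarrow0$. If any formula at
time $1$ is carried to time $t$ by the Brownian scaling
$s\mapsto t^{\deg(i)/2}\omega_j^i(s/t)$, as in \cite{T}, its size does not
change. Paths may be continued as constants to $[0,T]$.

\begin{theorem}\label{main}
Let $m\geq1$, let $V_0,\dots,V_d$ be $C^\infty$-bounded, and let $w$ and $v_t$
be given by (\ref{direction}).
\begin{enumerate}
\item[(a)] There are unique numbers $\mu_I$ with
$w\exp(\ell)=\sum_{I\in\mathcal{A}_m}\mu_Ig_I$. For every $t$, the non-zero $\mu_I$
and the corresponding paths $\gamma_I^t$ form a cubature formula for the
direction $w$. It has $r\leq\dim\mathbb{A}^m_{d,1}$ paths, and its size is
bounded independently of $t$.

\item[(b)] For every $K$ there is a constant $C$ with the following property.
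For $0<t\leq T$, every cubature formula for the direction $w$ at time $t$ of size
at most $K$, and every $C^\infty$-bounded function $f$,
\begin{multline*}
\Big|\frac{d}{d\epsilon}\Big|_{\epsilon=0}E(f(Y_t^{y+\epsilon v_t}))
-\sum_{j=1}^r\mu_jf(Y_t^y(\omega_j))\Big|\\
\leq C\,t^{\frac{m+1}{2}}\Big(\sum_{k=1}^m|d^kf(y)|+\|d^{m+1}f\|_\infty\Big).
\end{multline*}
The constant depends only on $K$, $m$, $T$, $y$, the $w_I$ and the $V_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The numbers exist and are unique by Proposition \ref{basis}. Apply
$\Delta_{\sqrt t}$ to their defining equation and use (\ref{signature}).

(b) Let
$\mathcal{E}(f):=dP_tf(y)\cdot v_t-\sum_j\mu_jf(Y_t^y(\omega_j))$, a linear
functional on $\mathcal{P}$. The constant term of (\ref{cubature}) reads
$\sum_j\mu_j=0$, so $\mathcal{E}(1)=0$. By Propositions \ref{left} and
\ref{right} and equation (\ref{cubature}), $\mathcal{E}$ is
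$\mathcal{O}(t^{\frac{m+1}{2}})$ on each of the finitely many monomials
$z\mapsto(z-y)^\alpha$, $1\leq|\alpha|\leq m$. Hence the Taylor polynomial $Q$
of $f$ of degree $m$ at $y$ satisfies
\[
|\mathcal{E}(Q)|\leq Ct^{\frac{m+1}{2}}\sum_{k=1}^m|d^kf(y)|.
\]

Put $R:=f-Q$ and $M:=\|d^{m+1}f\|_\infty$. Then $|R(z)|\leq M|z-y|^{m+1}$ and
$|dR(z)|\leq M|z-y|^m$. The first bound and Proposition \ref{right} give
\[
\Big|\sum_j\mu_jR(Y_t^y(\omega_j))\Big|\leq CMt^{\frac{m+1}{2}}.
\]
For $|x-y|\leq\sqrt t$, the second bound, the Cauchy--Schwarz inequality and
(\ref{moments}) give
\begin{align*}
|P_tR(x)-P_tR(y)|&\leq M\,E\big((|Y_t^x-y|+|Y_t^y-y|)^m\,|Y_t^x-Y_t^y|\big)\\
&\leq CMt^{\frac m2}|x-y|.
\end{align*}
Since $|v_t|\leq C\sqrt t$, it follows that
$|dP_tR(y)\cdot v_t|\leq CMt^{\frac{m+1}{2}}$. Therefore
$|\mathcal{E}(R)|\leq CMt^{\frac{m+1}{2}}$, and the claim follows from
$\mathcal{E}(f)=\mathcal{E}(Q)+\mathcal{E}(R)$.
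\end{proof}

\begin{remark}
Theorem \ref{main} contains Theorems 7 and 8 of \cite{T}. The points
$\Delta_{\sqrt t}(g_I)$ are products of exponentials of the generators, so they
lie in the free nilpotent group $G^m_{d,1}$ used there. The bound in \cite{T} is
$r\leq2\dim\mathbb{A}^m_{d,1}$, and its Theorem 8 requires $I\neq(0)$ and
$\deg(I)\leq m-1$ in (\ref{direction}). The bracket of vector fields is printed
in \cite{T} with the opposite sign. This gives the same set of directions, but
the coefficients $w_I$ must then be multiplied by $(-1)^{|I|-1}$ before $w$ is
formed.
\end{remark}

\begin{remark}
The normalization $\sum_j\mu_j=0$, $\sum_j|\mu_j|\leq2$, $|\mu_j|\leq1$, stated
after Theorem 7 of \cite{T}, can also be achieved. The first condition always
holds. For the others, write
$\Delta_{1/h}(w\exp(\ell))=\sum_I\mu_I^hg_I$ and apply $\Delta_{h\sqrt t}$. The
result is a cubature formula on staircase paths with steps
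$(h\sqrt t)^{\deg(i)}$. As $w\exp(\ell)$ has no constant term, $\mu_I^h\to0$ for
$h\to\infty$. So a fixed large $h$ gives $\sum_I|\mu_I^h|\leq1$.
\end{remark}

\section{Applications}

The weights can be found without solving a linear system. We put
$\delta_i:=g_i-1$ and substitute
\[
e_i=\log(1+\delta_i)=\delta_i-\tfrac12\delta_i^2+\tfrac13\delta_i^3-\cdots
\]
in $w\exp(\ell)$. Then we drop the words of degree greater than $m$ and multiply
out. In particular the $\mu_I$ are linear forms in the $w_J$ with rational
coefficients. Below we abbreviate $F_I:=f(Y_t^y(\gamma_I^t))$.

\subsection{Example for $m=3$ and $d=1$}

For $w=e_1$ we have
\[
w\exp(\ell)=e_1+e_1e_0+\tfrac12e_1^3
=\delta_1-\tfrac12\delta_1^2+\tfrac56\delta_1^3+\delta_1\delta_0.
\]
Multiplying out gives
\[
\sqrt t\,dP_tf(y)\cdot V_1(y)=-\tfrac43f(y)+\tfrac72F_1-3F_{11}+\tfrac56F_{111}
+F_{10}-F_0+\mathcal{O}(t^2).
\]

\subsection{Example for $m=3$ and $d\geq2$}

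For the bracket $w=[e_1,e_2]$ we have
\begin{align*}
w\exp(\ell)=w&=[\delta_1,\delta_2]-\tfrac12[\delta_1^2,\delta_2]
-\tfrac12[\delta_1,\delta_2^2]\\
&=3[g_1,g_2]-\tfrac12[g_1^2,g_2]-\tfrac12[g_1,g_2^2].
\end{align*}
Six compositions of the flows of $V_1$ and $V_2$ therefore suffice:
\begin{multline*}
t\,dP_tf(y)\cdot[V_1,V_2](y)\\
=3(F_{12}-F_{21})-\tfrac12(F_{112}-F_{211})-\tfrac12(F_{122}-F_{221})
+\mathcal{O}(t^2).
\end{multline*}

\appendix

\section{Regularity for unbounded vector fields}

For $C^\infty$-bounded fields of linear growth, the It\^o drift need not be
globally Lipschitz. We deduce Lemma \ref{regularity} from the case of compactly
supported fields by the classical energy method for degenerate parabolic
equations (see \cite{OR}).

\begin{proof}[Proof of Lemma \ref{regularity}]
The It\^o coefficients are locally Lipschitz and grow at most linearly. This
gives a global solution with moments of all orders, and the first estimate in
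(\ref{moments}).

Let $f\in\mathcal{P}$. Choose $\chi\in C_c^\infty(\mathbb{R}^N)$ equal to $1$ on
the unit ball, and put $V_{i,n}:=\chi(\cdot/n)V_i$. The linear growth bound and
the bounds on each derivative hold for these fields uniformly in $n\geq1$. Let
$u_n(t,x)$ be the analogue of $P_tf(x)$ for them. By the compactly supported
case \cite[Chapter V]{IW}, $u_n$ is smooth, equals $f$ for $x$ outside a compact
set, and solves
$\partial_tu_n=(V_{0,n}+\frac12\sum_{i=1}^dV_{i,n}^2)u_n$. The two diffusions
agree until they leave the ball of radius $n$, and their moments are bounded
uniformly in $n$. Hence $u_n(t,x)\to P_tf(x)$.

Given $k$, consider the scalar product
\[
\langle a,b\rangle:=\sum_{|\alpha|\leq k}\int
\partial^\alpha a\,\partial^\alpha b\,\rho\,dx,\qquad\rho(x):=(1+|x|^2)^{-q},
\]
with $q$ so large that $f$ has finite norm. Let $V=V_{i,n}$. The commutator
$[\partial^\alpha,V]$ has order at most $|\alpha|$ and bounded coefficients, and
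$|\operatorname{div}(\rho V)|\leq C\rho$. Integration by parts therefore gives
\[
|\langle Va,b\rangle+\langle a,Vb\rangle|\leq c\|a\|\,\|b\|
\]
for smooth $a,b$ of finite norm, with $c$ independent of $n$. The choices
$(a,b)=(u,u)$ and $(a,b)=(Vu,u)$ yield
\[
2\langle Vu,u\rangle\leq c\|u\|^2,\qquad
\langle V^2u,u\rangle\leq-\|Vu\|^2+c\|Vu\|\,\|u\|\leq\tfrac{c^2}{4}\|u\|^2.
\]
Thus $\partial_t\|u_n\|^2\leq(c+dc^2/4)\|u_n\|^2$, and $\|u_n(t,\cdot)\|$ is
bounded uniformly in $n$ and $t\leq T$. Since $k$ is arbitrary, Sobolev's
embedding bounds each space derivative of $u_n$ on $[0,T]\times U$ uniformly in
$n$. By the Arzel\`a--Ascoli theorem, $P_tf$ is smooth and obeys the same bounds.

Finally we apply this to the fields $(V_i(x),V_i(x'))$ on $\mathbb{R}^{2N}$ and
the function $|x-x'|^2$. It shows that
$\varphi_t(x,x'):=E(|Y_t^x-Y_t^{x'}|^2)$ has bounded second space derivatives on
$[0,T]\times U\times U$. As $\varphi_t$ is non-negative and vanishes on the
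diagonal, its gradient vanishes there too. Hence
$\varphi_t(x,x')\leq C|x-x'|^2$, which is the second estimate in
(\ref{moments}).
\end{proof}

\end{document}
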